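# Decay Versus Survival under Harmonic Forcing: The Exact Exceptional Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional particle bound by $-2\delta(x)$ is driven by $rU(x)\sin\omega t$, where $U=2\delta(x-a)$ or $U=2\delta(x-a)-2\delta(x+a)$. Rokhlenko, Costin and Lebowitz found that it is ionized for almost all $r,\omega,a$, and constructed some exceptions. We treat all values of the parameters. Floquet bound states occur exactly at the roots of explicit scalar recurrences, and the $m$-th root grows like $2\sqrt{\omega m}$. The survival probability fails to decay, decays like $t^{-1}$, or is $O(t^{-3})$, and we give a necessary and sufficient condition for each case. We prove that the Floquet bound states do prevent decay, with at most finitely many exceptions in each family and none above an explicit frequency. We also show that exceptions occur. For any finite array of delta functions driven by trigonometric polynomials, the exceptional amplitudes of this atom form a discrete set at every frequency.

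PACS: 03.65.Db; 03.65.Ge; 32.80.Fb

## 1. Introduction

A periodic field frees a bound particle unless the driven system has localized Floquet states. When the field is strong, perturbation theory cannot decide whether such states exist. They have been excluded for a delta well whose strength varies as a trigonometric polynomial [2], for certain compactly supported forcings [3], for the delta well in a dipole field [4], and for Coulomb systems with a radial forcing that does not vanish on its support [5]. A two-center model in three dimensions is treated in [6] under a genericity condition.

Rokhlenko, Costin and Lebowitz [1] discovered that a purely harmonic forcing can stabilize the delta well if it acts away from the well. Related states for two driven impurities have recently been studied at weak coupling and numerically [7]. Here we find all such states in the models of [1] and describe the decay at every amplitude and frequency.

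## 2. The model

In units $\hbar=2m=1$ we consider

$$i\psi_t=\Big[H_0+r\sum_{j=1}^N\eta_j(t)\delta_{a_j}\Big]\psi,\qquad H_0=-\partial_x^2+V. \tag{1}$$

Here $V$ is a finite real measure of compact support and $a_1<\dots<a_N$. Each $\eta_j=\sum_{|l|\le M_j}\eta_{jl}e^{-il\omega t}$ is real and of exact degree $M_j\ge1$. The Hamiltonians have the common form domain $H^1$ and are smooth in $t$. Hence there is a unique unitary propagator, which is also bounded on $H^1$, locally uniformly in time [8]. We fix an interval $I=[-L,L]$ whose interior contains $\operatorname{supp}V$ and all $a_j$.

The models of [1] have $V=-2\delta_0$ and forcing $rU\sin\omega t$, with $r,a>0$ and

$$U=U_1=2\delta_a\qquad\text{or}\qquad U=U_2=2(\delta_a-\delta_{-a}).$$

The initial state is $u_b=e^{-|x|}$, of energy $-1$, and the survival amplitude is $\theta(t)=\langle u_b,\psi(t)\rangle$.

In [1] a proof is outlined that $\theta\to0$ for almost all parameters, and a $t^{-3}$ law for $|\theta|^2$ is derived for small $r$. For $U_2$, $\omega>1$ and suitable $a$, one stabilizing amplitude is constructed by terminating a recurrence. The same effect is reported for $U_1$ with $a\ge1/2$, and stabilization near multiphoton resonances is anticipated. We shall see that every Floquet bound state comes from such a termination.

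*Modes.* For real $E$ let $E_n=E+n\omega$, and let $k_n=\sqrt{E_n}$ be nonnegative or positive imaginary. A *mode* is a nonzero series $\Phi=\sum_ne^{-iE_nt}\phi_n(x)$ such that $y=(\phi_n(a_j))\in\ell^2$,

$$(H_0-E_n)\phi_n=-r\sum_j(\mathsf Wy)_{n,j}\,\delta_{a_j},\qquad (\mathsf Wy)_{n,j}=\sum_l\eta_{jl}\,y_{n-l,j}, \tag{2}$$

and $\phi_n=c_n^\pm e^{ik_n|x|}$ for $\pm x\ge L$. It is a *bound state* if every $\phi_n\in L^2$, and a *threshold resonance* otherwise. For sequences we write $\langle\phi,\xi\rangle=\sum_n\langle\phi_n,\xi_n\rangle$. For modes at $E=0$ we put $\beta(\phi,\xi)=\sum_\pm\overline{\phi_0(\pm L)}\,\xi_0(\pm L)$.

The points $a_j$ divide the line into cells $I_0,\dots,I_N$. Put $m_j=\min\big(\sum_{i\le j}M_i,\sum_{i>j}M_i\big)$. Call $\lambda$ a *cell level* if, for some $j$, we have $\lambda\le\omega m_j$ and $H_0g=\lambda g$ has a bounded nonzero solution on $I_j$ that vanishes at the finite endpoints. The cell levels form a finite set $\mathcal S$.

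**Theorem 1.** *Fix $V$, $\omega$, and the $a_j$, $\eta_j$.*

*(a) For $r\ne0$, every mode has a highest harmonic. This harmonic vanishes at all $a_j$, and its energy lies in $\mathcal S$.*

*(b) The set $\mathcal R$ of real $r\neq0$ admitting a mode either has finitely many points in each bounded interval, or contains every $r\ne0$. For $V=-2\delta_0$ and for $V=0$ the first alternative always holds. The second occurs for some other $V$.*

*(c) Let $r\neq0$ and $\psi(0)=f\in D(H_0)$, with $f$ and $H_0f$ of order $e^{-\alpha|x|}$, $\alpha>0$. Then, as $t\to\infty$,*

$$\psi=\sum_l\Phi_l(t)\langle\Phi_l(0),f\rangle+\frac1{\sqrt{i\pi t}}\sum_m\Xi_m(t)\langle\Xi_m(0),f\rangle+\frac{C(x,t)}{t^{3/2}}+O\Big(\frac{e^{\alpha|x|/2}}{t^{5/2}}\Big). \tag{3}$$

*Both sums are finite, and $C=O(e^{\alpha|x|/2})$ is periodic in $t$. The $\Phi_l$ are an orthonormal basis of the bound states. The $\Xi_m$ are a $\beta$-orthonormal basis of the modes at $E=0$ that are orthogonal to the bound states.*

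The data in (c) are dense in $L^2$. So for $r\notin\mathcal R$ every initial state leaves every bounded region. Expansions of the type (3) for regular potentials are in [3,9], and our proof of (c) follows the Laplace transform method of [2,3].

*The two models of [1].* Their cell levels are as follows. To each we attach a label $\sigma$.

- For $U_1$, $\sigma=0$. There is no level if $a<1/2$. If $a>1/2$ the only level is $\lambda=-\kappa^2$, where $\kappa=1-e^{-2\kappa a}>0$. If $a=1/2$ it is $\lambda=0$.
- For $U_2$, the levels are the Dirichlet eigenvalues $\lambda\le\omega$ of $H_0$ on $(-a,a)$, and $\sigma=\pm1$ is their parity. The odd eigenvalues are $(\pi j/a)^2$, $j\ge1$. The even ones are the zeros of $\cos(a\sqrt\lambda)-\sin(a\sqrt\lambda)/\sqrt\lambda$. The lowest, $\lambda_0>-1$, is even, has the sign of $1-a$, and tends to $-1$ as $a\to\infty$. All others are positive.

For $E=-q^2\le0$, with limits taken at $q=0$, put

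$$\Lambda^0(E)=\frac{2q(q-1)}{q-1+e^{-2qa}},\quad \Lambda^+(E)=\frac{2q(q-1)}{q-1+(q+1)e^{-2qa}},\quad \Lambda^-(E)=\frac{2q}{1-e^{-2qa}}.$$

Given $\lambda\in\mathcal S$, let $e_n=\lambda-n\omega$, $\sigma_n=(-1)^n\sigma$ and $\Lambda_n=\Lambda^{\sigma_n}(e_n)$. Let $R_\lambda$ be the set of $r>0$ for which

$$\Lambda_ny_n+r(y_{n-1}+y_{n+1})=0\quad(n\ge1),\qquad y_0=0, \tag{4}$$

has a nonzero $\ell^2$ solution. We normalize it by $y_1=1/r$.

A coefficient $\Lambda_{n_*}$ is infinite only for $U_2$, when $\sigma_{n_*}=1$ and $e_{n_*}=\lambda_0$. In this *cut-off* case we impose (4) for $n<n_*$ only and set $y_n=0$ for $n\ge n_*$. Each $r\in R_\lambda$ gives an explicit mode $\Phi_\lambda$, displayed in (7). We write $F_\lambda=\langle u_b,\Phi_\lambda(0)\rangle$.

**Theorem 2.** *Let $U=U_1$ or $U_2$, and let $r,\omega,a>0$ be arbitrary.*

*(a) The $\Phi_\lambda$ with $\lambda\in\mathcal S$ and $r\in R_\lambda$ span all modes. They are bound states, except that $\Phi_\lambda$ is a threshold resonance for $U_1$ with $a=1/2$ and for $U_2$ with $\lambda=\omega$.*

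*(b) In the cut-off case $R_\lambda$ is finite. Otherwise it is an infinite sequence $r_1<r_2<\dots$ with $r_m\sim2\sqrt{\omega m}$. Thus some amplitude admits a bound state if and only if $a>1/2$ (for $U_1$) or $\omega>\lambda_0$ (for $U_2$).*

*(c) If $F_\lambda\ne0$ for a bound state, then $\theta\not\to0$. Otherwise, if $F_\lambda\neq0$ for a threshold resonance, then $0<\limsup t|\theta|^2<\infty$. In all remaining cases $|\theta|^2=O(t^{-3})$.*

*(d) If $1/\omega\notin\mathbb N$, then $0<\limsup t^3|\theta|^2<\infty$ for all $r$ outside a discrete set.*

It remains to decide whether $F_\lambda$ can vanish.

**Theorem 3.** *(a) $F_\lambda\ne0$ for every $r\in R_\lambda$ if $\sigma\in\{0,-1\}$ and $\omega\ge1+\lambda$, or if $\sigma=1$ and $2\omega\ge1+\lambda$.*

*(b) At any frequency, if the $\Phi_\lambda$ are bound states, then $F_\lambda\neq0$ for all but finitely many $r\in R_\lambda$.*

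*(c) For $U_2$, every $a>1$ and $\lambda=\pi^2/a^2$, there are $\omega$ arbitrarily close to $\lambda-\lambda_0$ and $r\in R_\lambda$ such that $\Phi_\lambda$ is a bound state and $F_\lambda=0$. If $a$ is close to $1$, they can be chosen so that there is no other mode. Then $|\theta|^2=O(t^{-3})$ although a Floquet bound state exists.*

When $\omega\ge1$, part (a) covers $U_1$ and all even levels of $U_2$. Since $\lambda_0\to-1$, part (c) shows that the constant $1$ in $\omega\ge1+\lambda$ cannot be lowered for the odd levels.

## 3. Results for general arrays

*The highest harmonic.* We begin with the flux argument of [2,3]. Multiply (2) by $\bar\phi_n$, integrate over $I$, take the imaginary part and sum over $n$. Since $\mathsf W$ is self-adjoint,

$$\sum_n\operatorname{Re}k_n\,\big(|\phi_n(L)|^2+|\phi_n(-L)|^2\big)=0.$$

By uniqueness for the Cauchy problem, $\phi_n=0$ on $I_0$ and $I_N$ whenever $E_n>0$.

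Suppose $\phi_n=0$ on $(-\infty,a_j]$ whenever $E_n>\omega\sum_{i<j}M_i$. Then $(\mathsf Wy)_{n,j}=0$ whenever $E_n>\omega\sum_{i\le j}M_i$, so these harmonics vanish on $I_j$ too. Induction from both ends gives

$$\phi_n=0\ \text{ on } I_j\quad\text{if } E_n>\omega m_j. \tag{5}$$

Hence there is a highest nonzero harmonic $\phi_{n_+}$. If $d$ is the largest index with $y_{d,j}\ne0$, then $(\mathsf Wy)_{d+M_j,j}\ne0$. So $\phi_{d+M_j}\neq0$, and $d<n_+$. Thus $\phi_{n_+}$ vanishes at every $a_j$, and $E_{n_+}\in\mathcal S$ by (5). This proves Theorem 1(a). The same argument applies to a lowest harmonic, if there is one.

The Green function of $H_0$ at energy $E_n$ is $O(|n|^{-1/2})$ as $n\to-\infty$. So (2) gives

$$\sup_{m\le n}|y_m|\le o(1)\sup_{m\le n+M}|y_m|,\qquad M=\max_jM_j.$$

Therefore $y_n$ and $\|\phi_n\|_{H^1}$ decay faster than any exponential, and bound states are genuine solutions of (1).

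*Discreteness in $r$.* Fix $E=\lambda\in\mathcal S$. Let $\mathcal Y$ be the Hilbert space of sequences $(\phi_n)_{n\le M}$ in $H^1(I)$ with squared norm $\sum_n\|\phi_n'\|^2+(1+|n|)\|\phi_n\|^2$. Let $\mathcal X$ be the subspace where $\phi_n=0$ for $n>0$ and $\phi_n(\pm L)=0$ for $E_n>0$. Define bounded Hermitian forms on $\mathcal Y$ by

$$A(\xi,\phi)=\sum_n\Big[\int_I\bar\xi_n'\phi_n'\,dx+\int_I\bar\xi_n\phi_n\,(dV-E_ndx)+\operatorname{Im}k_n\sum_\pm(\bar\xi_n\phi_n)(\pm L)\Big],$$

$$B(\xi,\phi)=\langle y(\xi),\mathsf Wy(\phi)\rangle .$$

The modes with no harmonic above $\lambda$ are exactly the nonzero $\phi\in\mathcal X$ with $(A+rB)(\xi,\phi)=0$ for all $\xi\in\mathcal Y$.

The operator of $A$ is a strictly positive operator plus a compact one. The operator of $B$ is compact, because $|\phi_n(a_j)|^2$ is at most $C(1+|n|)^{-1/2}$ times the $n$-th term of the squared norm. Hence the compression $\mathsf T(r)$ of $(A+rB)^2$ to $\mathcal X$ is a fixed invertible operator plus a compact polynomial in $r$. For real $r\ne0$ its kernel consists of the modes above, which therefore form a finite-dimensional space. By the analytic Fredholm theorem [10], the kernel is nontrivial either on a discrete subset of $\mathbb C$ or for all $r$. Since $\mathcal S$ is finite, this is the dichotomy in (b).

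Suppose the second alternative holds. Rellich's theorem [11], applied to the isolated eigenvalue $0$ of $\mathsf T(0)$, gives an analytic null vector $\phi(r)=\sum_{j\ge0}r^j\xi^j$ with $\xi^0\neq0$. Then $A\xi^0=0$ and $A\xi^{j+1}=-B\xi^j$, so

$$A(\xi^i,\xi^j)=-B(\xi^i,\xi^{j-1})=A(\xi^{i+1},\xi^{j-1})=\dots=A(\xi^{i+j},\xi^0)=0 .$$

The form $A$ thus vanishes on the span of the $\xi^j$. It is positive definite on a subspace of finite codimension, so this span is finite-dimensional. (This is the usual bound on neutral subspaces of an indefinite form.)

By induction each $\xi^j$ has finitely many nonzero components, since the $n$-th block of $A$ is positive definite for $-n$ large. Hence $\phi(r)$ has extreme harmonics $n_-\le n_+$. Both vanish at all $a_j$, and both have energies in $\mathcal S$.

A nonzero component of $\xi^0=\phi(0)$ extends to a bounded solution of $H_0u=eu$ with $e\le0$, and its index lies in $[n_-,n_+]$. Consequently one of the following holds:

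- $u$ vanishes at all $a_j$;
- there are cell levels $\lambda_-<e<\lambda_+$ congruent to $e$ modulo $\omega$.

For $V=-2\delta_0$ and $V=0$, the only such $u$ are $u_b$ and $1$, up to a factor. They have no zeros, and their energy $\inf\operatorname{spec}H_0$ has no cell level below it. So $\mathcal R$ is discrete for these potentials.

*An example.* Take $N=1$, $a_1=0$, $\eta_1=2\sin\omega t$, $e<-\omega$, and $V=-\alpha_-\delta_{-1}+\alpha_0\delta_0-\alpha_+\delta_1$. Choose $\alpha_\pm$ so that the Dirichlet problem on $\pm x>0$ has $e\pm\omega$ as its only negative eigenvalue. Extend the eigenfunctions $g_\pm$ by zero and normalize them by $(H_0-e\mp\omega)g_\pm=-\delta_0$. Then choose $\alpha_0$ so that $H_0u=eu$ for some $u\in L^2$ with $u(0)=1$. With $\zeta=-ie^{i\omega t}$ we have $\zeta+\zeta^{-1}=2\sin\omega t$, and

$$e^{-iet}\big(u+r\zeta g_-+r\zeta^{-1}g_+\big)$$

is a bound state for every $r$. This completes the proof of Theorem 1(b).

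## 4. Results for $U_1(x)$ and $U_2(x)$

*Reduction to a scalar recurrence.* For these models we count harmonics downward from the highest one. Put $\Sigma=U/2$ and $\Phi=e^{-i\lambda t}\sum_{n\ge0}\zeta^n\phi_n$. Equation (2) becomes

$$(H_0-e_n)\phi_n+r\Sigma(\phi_{n-1}+\phi_{n+1})=0. \tag{6}$$

For $U_2$ this system is invariant under $\phi_n(x)\mapsto(-1)^n\phi_n(-x)$. We may therefore assume that $\phi_n$ has parity $\sigma_n$.

The relevant solutions of $H_0u=-q^2u$ are

$$u^0=e^{qx}-\mathbf 1_{x>0}\frac{2\sinh qx}{q},\qquad u^+=\cosh qx-\frac{\sinh q|x|}{q},\qquad u^-=\frac{\sinh qx}{q}.$$

The equations $u^\sigma(a)=0$ give the levels listed in Section 2, and $\Lambda^\sigma=q+(u^\sigma)'(a)/u^\sigma(a)$.

For $n\ge1$ we have $e_n=-q^2\le0$. Let $\chi_n=u^{\sigma_n}/u^{\sigma_n}(a)$ on $(-\infty,a]$ for $U_1$, or on $[-a,a]$ for $U_2$. Continue it outside by multiples of $e^{-q|x|}$. Let $g=g_\lambda$ be the cell eigenfunction, extended by zero, with $g'(a-)=-1$. Then

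$$(H_0-e_n)\chi_n=\Lambda_n(\delta_a+\sigma_n\delta_{-a}),\qquad (H_0-\lambda)g=-(\delta_a+\sigma\delta_{-a}).$$

So (6) says precisely that $\phi_0=ry_1g$, $\phi_n=y_n\chi_n$, and (4) holds. The resulting mode is

$$\Phi_\lambda(t)=e^{-i\lambda t}\Big[g+\sum_{n\ge1}\zeta^ny_n\chi_n\Big]. \tag{7}$$

In the cut-off case, $u^+(a)=0$ forces $y_{n_*}=0$, so again $r\in R_\lambda$ is necessary. It is also sufficient: end the sum in (7) with the term $\zeta^{n_*}ry_{n_*-1}g_{\lambda_0}$.

Subtracting a multiple of $\Phi_\lambda$ from a mode with highest energy $\lambda$ lowers that energy. Hence the $\Phi_\lambda$ span all modes. The only terms of (7) that can fail to be in $L^2$ are $g$, for $U_1$ with $\lambda=0$, and $y_1\chi_1$, when $e_1=0$. This proves Theorem 2(a).

*Large amplitudes.* Outside the cut-off case,

$$\Lambda_n=2\sqrt{n\omega-\lambda}+O(e^{-c\sqrt n}). \tag{8}$$

**Lemma.** *Assume (8). Let $y$ be a real $\ell^2$ solution of the recurrence in (4), with $y_0$ arbitrary, and put $Y=|y_0|+|y_1|$. For large $r$,*

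$$|y_n|\le CY\ \ (n\le cr^2),\qquad \sum_{n\ge1}y_n^2\le Cr^2Y^2,\qquad \sum_{n\ge1}n^{-1/2}y_n^2\le CrY^2 .$$

*The constants are uniform when $\omega$, $1/\omega$, $\lambda$ and the constants in (8) are bounded.*

*Proof.* We use the Turán determinant $Q_n=y_n^2-y_{n-1}y_{n+1}$. By the recurrence,

$$Q_n=y_n^2+y_{n-1}^2+\frac{\Lambda_n}{r}y_ny_{n-1}=y_n^2+y_{n+1}^2+\frac{\Lambda_n}{r}y_ny_{n+1}.$$

Hence $Q_{n+1}-Q_n=D_ny_ny_{n+1}/r$, where $D_n=\Lambda_{n+1}-\Lambda_n$. For $n\le cr^2$ we have $|\Lambda_n|\le r$. Then $Q_n\ge\frac12(y_n^2+y_{n+1}^2)$ and $Q_{n+1}\le(1+|D_n|/r)Q_n$. Since $\sum_{n\le cr^2}|D_n|\le Cr$, the first bound follows.

Next, $y_n$ decays superexponentially, so $rQ_1=-\sum D_ny_ny_{n+1}$. Put $b_n=\sum_{j\ge0}(-1)^jD_{n+j}$, so that $b_n+b_{n+1}=D_n$. The main part of $D_n$ is decreasing and convex, whence $b_n\sim D_n/2$ and $b_n\Lambda_n\to\omega$. Multiplying the recurrence by $b_ny_n$ and summing gives

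$$\sum_{n\ge1}b_n\Lambda_ny_n^2=r^2Q_1-rb_1y_0y_1 .$$

Any fixed number of initial terms is $O(Y^2)$, so the second bound follows. For the third, split the sum at $n=cr^2$. ∎

*Counting the roots.* In the cut-off case $e_n>-1$ for $n<n_*$, so these $\Lambda_n$ are nonzero. Then $R_\lambda$ consists of zeros of a polynomial that does not vanish at $r=0$, and is finite.

Otherwise let $(Jy)_n=y_{n-1}+y_{n+1}$ on $\ell^2(\mathbb N)$. The operator $\Lambda+rJ$ is bounded below and has compact resolvent and simple eigenvalues. The set $R_\lambda$ is where one of these eigenvalues vanishes.

As $r\to\infty$, (4) gives $ry_n\to\sin(n\pi/2)$ for each fixed $n$. Only finitely many $\Lambda_n$ are negative and $\Lambda_n\to\infty$. So for large $r\in R_\lambda$,

$$r\langle y,Jy\rangle=-\sum\Lambda_ny_n^2<0 .$$

Thus for large $r$ every eigenvalue that meets zero crosses it downward. By Theorem 1(b), the number of points of $R_\lambda$ below $r$ differs by $O(1)$ from the number $\mathcal N(r)$ of negative eigenvalues.

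We have $\Lambda_n\ge2r$ for $n\ge r^2/\omega+O(r)$. Cut the remaining indices into $O(r)$ blocks of length $p=\lceil r\rceil$. Each cut has rank two, so $\mathcal N$ changes by $O(r)$. Within a block $\Lambda_n/r$ varies by $o(1)$, and $J$ has eigenvalues $2\cos(\pi j/(p+1))$. By the min-max principle,

$$\mathcal N(r)\sim\frac1\pi\int_0^{r^2/\omega}\arccos\frac{\sqrt{n\omega}}{r}\,dn=\frac{r^2}{4\omega}. \tag{9}$$

The lowest level is never cut off, so Theorem 2(b) follows.

## 5. Time decay of the bound state

*The Laplace transform.* We return to the general equation (1). Let $\mathcal C$ be the space of continuous functions with norm $\sup e^{-\alpha|x|/2}|u(x)|$. Let $G_0(k)$ have kernel $\frac i{2k}e^{ik|x-x'|}$. Then

$$G(k)=(H_0-k^2)^{-1}=(1+G_0V)^{-1}G_0$$

maps measures that integrate $e^{\alpha|x|/2}$ into $\mathcal C$. By Fredholm theory it is meromorphic for $\operatorname{Im}k>-\alpha/2$, and its norm there is $O(1/|k|)$ for large $k$. Moreover $Gf=k^{-2}(GH_0f-f)=O(|k|^{-2})$.

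For large $\operatorname{Im}E$ let $\psi_n=\int_0^\infty e^{iE_nt}\psi\,dt$ and $y_{n,j}=\psi_n(a_j)$. Then

$$\psi_n=-iG(k_n)f-r\sum_j(\mathsf Wy)_{n,j}\,G(k_n)\delta_{a_j}. \tag{10}$$

Evaluating at the $a_j$ gives $(1+r\mathsf{GW})y=b$, with $b_n=O(1/|n|)$. The block diagonal operator $\mathsf G$ has blocks of size $O(|n|^{-1/2})$, so it is compact on $\ell^2$. Its principal parts have finite rank, and it tends to zero as $\operatorname{Im}E\to\infty$.

By the meromorphic Fredholm theorem [10], $y$ continues meromorphically to $|\operatorname{Re}E|<\omega$, $\operatorname{Im}E>-\delta$, cut along the negative imaginary axis, for small $\delta$. Near $E=0$ it is meromorphic in $k=k_0$. Using the equation for $y$ twice gives $y_n=O(1/|n|)$. Hence

$$\Big\|\psi_n-\frac{if}{E_n+i}\Big\|_{\mathcal C}=O(|n|^{-3/2}), \tag{11}$$

locally uniformly away from the poles. Unitarity excludes poles with $\operatorname{Im}E>0$.

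*Real poles.* For $\pm x\ge L$,

$$\pm\psi_n'-ik_n\psi_n=-i\int_{\pm x'>|x|}e^{ik_n|x'-x|}f(x')\,dx', \tag{12}$$

and the right side has no poles. So the leading Laurent coefficient of $(\psi_n)$ at a real pole is a mode. If $\phi$ is any mode at a real point $E_*$, Green's formula and the self-adjointness of $\mathsf W$ give

$$\sum_n\langle\phi_n,\psi_n\rangle=\frac{i\langle\Phi(0),f\rangle}{E-E_*},\qquad\operatorname{Im}E>0. \tag{13}$$

Let $E_*\ne0$. The harmonics of positive energy have compact support, and for the others $\psi_n$ is meromorphic in $L^2$. We may therefore expand (13) termwise. Taking for $\phi$ the leading coefficient shows that the pole is simple. Letting $\phi$ run through a basis then shows that the residue is $i\sum_l\phi^l\langle\Phi_l(0),f\rangle$, summed over the bound states at $E_*$.

At $E_*=0$ write $\psi_n=\sum_{p\le P}k^{-p}\phi^{(p)}_n$. For $\pm x\ge L$, $\psi_0$ is a meromorphic multiple of $e^{ik|x|}$ plus the term

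$$i\int_{\pm x'>|x|}k^{-1}\sin\big(k|x'-x|\big)f(x')\,dx',$$

which is holomorphic in $L^1$. Also $\int_L^\infty e^{ikx}dx=ie^{ikL}/k$.

If $P\ge2$, the coefficient of $k^{-P-1}$ in (13) is $i\beta(\phi,\phi^{(P)})$ and must vanish. So $\phi^{(P)}$ is a bound state. The coefficient of $k^{-P}$ is then

$$\langle\phi,\phi^{(P)}\rangle+i\beta(\phi,\phi^{(P-1)}).$$

The choice $\phi=\phi^{(P)}$ shows that $P\le2$.

The only term odd in $k$ in the equations for the $\psi_n$, apart from regular ones, is $ik\psi_0$ in (12). Since $\phi_0^{(2)}$ vanishes outside $I$, $\phi^{(1)}$ is also a mode or zero. For a bound state $\phi$, (13) gives

$$\langle\phi,\phi^{(2)}\rangle=i\langle\Phi(0),f\rangle,\qquad\langle\phi,\phi^{(1)}\rangle=0 .$$

For a mode $\phi$ orthogonal to the bound states, it gives $\beta(\phi,\phi^{(1)})=\langle\Phi(0),f\rangle$. These relations determine both coefficients.

*Inversion.* By (11), for large $c$,

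$$\psi(t)-e^{-t}f=\frac1{2\pi}\int_{E'+ic}^{E'+\omega+ic}\sum_ne^{-iE_nt}\Big(\psi_n-\frac{if}{E_n+i}\Big)dE .$$

Choose $E'\in(-\omega,0)$ not a pole. Take $\delta$ so small that there are no poles with $-\delta\le\operatorname{Im}E<0$ or with $0<|k|\le\sqrt\delta$. Lower the contour to $\operatorname{Im}E=-\delta$, leaving a loop around the cut.

The vertical sides cancel by periodicity, and the horizontal part is $O(e^{-\delta t})$. The real poles and the $k^{-2}$ term give the first sum in (3). By Hankel's formula and Watson's lemma, the terms $k^{-1}$, $k$ and $k^3$ contribute $(i\pi t)^{-1/2}$, a nonzero multiple of $t^{-3/2}$, and $O(t^{-5/2})$, with periodic coefficients. This proves Theorem 1(c).

*The survival probability.* Put $f=u_b$ in (3) and take the inner product with $u_b$. At times $t\in(2\pi/\omega)\mathbb N$ the first sum equals

$$\sum_le^{-iE^lt}\,|\langle u_b,\Phi_l(0)\rangle|^2,$$

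where $E^l$ is the value of $E$ for $\Phi_l$. It has positive mean square unless all these overlaps vanish. If they do, the second sum at the same times is $(i\pi t)^{-1/2}$ times a positive multiple of $|F_\lambda|^2$ for the resonance, when there is one. This proves Theorem 2(c).

If $1/\omega\notin\mathbb N$, then $\mathsf G$ is holomorphic at $k=0$, and $b_{n,j}=iu_b(a_j)/(1+E_n)$. For $r\notin\mathcal R$, the coefficient of $e^{-i\omega t}$ in $\langle u_b,C\rangle$ is a nonzero constant times $\partial_k\sum_ju_b(a_j)\,r(\mathsf Wy)_{1,j}$ at $k=0$. This expression is meromorphic in $r\in\mathbb C$. Its $r^2$ Taylor coefficient is a nonzero multiple of

$$\Big(\frac1{1+\omega}-\frac1{1-\omega}\Big)\,\partial_q\frac1{\Lambda^\sigma}\Big|_{q=0},$$

with $\sigma=0$ for $U_1$ and $\sigma=-1$ for $U_2$. The two derivatives equal $-\frac12[a^2+(1-a)^2]$ and $-a^2$. Neither vanishes, so the zeros in $r$ are isolated. This proves Theorem 2(d).

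## 6. Survival of the bound state

*An energy inequality.* The series for $F_\lambda$ oscillates. We control it by continuing (7) to imaginary time, where the forcing drops out of the energy balance. Exclude the cut-off case, which does not arise under the hypotheses of Theorem 3(a). Put $\nu=(1+\lambda)/\omega$ and

$$X(s)=s^{-\nu}\Big[g+\sum_{n\ge1}(-is)^ny_n\chi_n\Big],\qquad0<s\le1 .$$

Then $X(1)=\Phi_\lambda(0)$. Equation (6) says that $\mathcal LX=0$, where

$$\mathcal L=\omega s\partial_s+H_0+1+ir(s^{-1}-s)\Sigma .$$

We define $v$, $\ell$ and $\gamma$ according to the label $\sigma$:

$$\begin{aligned}\sigma=0,-1:&\quad v=0,&&\ell=s^{-\nu},&&\gamma=e^a/(ir);\\ \sigma=1:&\quad v=\frac1{ir}\sum_{n\text{ odd}}s^{n-\nu}\chi_n,&&\ell=\sum_{n\text{ odd}}\Lambda_ns^{n-\nu},&&\gamma=e^a/r^2 .\end{aligned}$$

In both cases the equations for $g$ and $\chi_n$ give $\mathcal L(s^{-\nu}g+v)=-ir\gamma e^{-a}\ell\,\Sigma$. For $0<s<1$ define $Z$, $h$ and $w$ by

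$$X=s^{-\nu}g+v+\gamma Z,\qquad h=\frac{s\,\ell}{1-s^2},\qquad w=hu_b-Z .$$

Since $(H_0+1)u_b=0$ and $\Sigma u_b=e^{-a}\Sigma$, we obtain $\mathcal Lw=\omega sh'u_b$.

In all the cases used below $w\in H^1$. Indeed, $g$ does not enter $Z$, and for $\sigma=1$ the term $\chi_1$ cancels. Pairing with $w$ and using $H_0+1\ge0$ gives

$$\tfrac12\partial_s\|w\|^2\le h'\operatorname{Re}\langle u_b,w\rangle. \tag{14}$$

Thus $d(s)=h-\|w\|$ is nondecreasing wherever $h'\ge0$. Also $\operatorname{Re}\langle u_b,Z\rangle\ge d$, because $\|u_b\|=1$. Finally $v$ is odd or zero, so

$$F_\lambda=\langle u_b,g\rangle+\gamma z,\qquad z=\lim_{s\to1}\langle u_b,Z\rangle,\qquad\langle u_b,g\rangle=\frac{(1+\sigma)e^{-a}}{1+\lambda}. \tag{15}$$

*Proof of Theorem 3(a).* Let $n_0=1$ for $\sigma=0,-1$, and $n_0=2$ for $\sigma=1$. The hypothesis is $\nu\le n_0$. Since $\Lambda^->0$, $h$ is a series in $s^{n-\nu}$, $n\ge n_0$, with nonnegative coefficients, and $h'>0$ on $(0,1)$. As $s\to0$,

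$$h=c\,s^{n_0-\nu}\big(1+O(s)\big),\qquad Z=c\,s^{n_0-\nu}\big(e^{-a}\chi_{n_0}+O(s)\big),$$

with $c=1$ or $c=\Lambda_1$ respectively. If $\nu=n_0$, then $e_{n_0}=-1$ and $\chi_{n_0}=e^au_b$. So $w\to0$ in every case, and $d\ge0$.

If $d\equiv0$, then (14) forces $w=hu_b$, that is, $Z=0$. This is false. Hence $\operatorname{Re}z>0$. By (15), $\operatorname{Im}F_\lambda<0$ for $\sigma=0,-1$. For $\sigma=1$ only even $n$ contribute to $F_\lambda$, so it is real, and $F_\lambda>0$. ∎

*Proof of Theorem 3(b).* We may assume that $R_\lambda$ is infinite. The Lemma with $Y=1/r$, together with $\|\chi_n\|^2=O(n^{-1/2})$, gives

$$\|\Phi_\lambda(t)\|^2-\|g\|^2=\sum_{n\ge1}y_n^2\|\chi_n\|^2=O(1/r).$$

Green's formula gives $|\langle g,\chi_n\rangle|\le2/(n\omega)$. By the Cauchy–Schwarz inequality, $\sum|y_n\langle g,\chi_n\rangle|=O(r^{-1/2})$. Therefore

$$\sup_t\|e^{i\lambda t}\Phi_\lambda(t)-g\|\to0\qquad(r\to\infty,\ r\in R_\lambda). \tag{16}$$

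For $\sigma=0,1$ this and (15) prove the claim.

Let $\sigma=-1$, so that $h=\sum_{n\text{ odd}}s^{n-\nu}$. The Lemma gives $|ry_n|\le C\sqrt n$, and $ry_n\to\sin(n\pi/2)$. Hence, for fixed $s<1$,

$$Z\to Z_\infty=e^{-a}\sum_{n\text{ odd}}s^{n-\nu}\chi_n\quad\text{in }L^2 .$$

Let $Z_*$ be the part of this sum with $e_n<-1$. The remainder stays bounded as $s\to1$.

For $q\ge1$, the function $e^xu^+(x)$ is positive and nondecreasing on $x\ge0$. So the terms of $Z_*$ satisfy $0<e^{-a}\chi_n\le u_b$. It follows that $0\le Z_*\le hu_b$ and $\|Z_*\|^2\le h\langle u_b,Z_*\rangle$.

Moreover $\langle u_b,\chi_n\rangle=2e^{-a}\Lambda_n/(-1-e_n)$ is of order $n^{-1/2}$, so $\langle u_b,Z_*\rangle\to\infty$ as $s\to1$. Thus for some $s_0$ near $1$ we have $\|Z_\infty\|^2<2h\langle u_b,Z_\infty\rangle$ at $s_0$, and $h'>0$ on $[s_0,1)$. The first inequality means $\|hu_b-Z_\infty\|<h$. So $d(s_0)>0$ for large $r$, and $\operatorname{Re}z>0$. Only odd $n$ contribute to $F_\lambda$, so $iF_\lambda$ is real, and

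$$iF_\lambda>0\quad\text{for all large } r\in R_\lambda. \tag{17}$$

This proves (b). ∎

For $U_1$, (3) and (16) show that the survival probability at large times approaches $\langle u_b,g\rangle^4/\|g\|^4>0$ as $r\to\infty$ along $R_\lambda$.

*Proof of Theorem 3(c).* Let $\lambda=\pi^2/a^2$ and $\omega=\lambda-\lambda_0-\epsilon$, with $0\le\epsilon\le\epsilon_0$ and $\epsilon_0$ small. Then $\omega>\lambda$ and $e_1=\lambda_0+\epsilon$.

Also $e_3<-1$, since $2\lambda-3\lambda_0>1$. To see the last inequality, note that $2\lambda>1$ for $a\le4$, while $\lambda_0<-1/3$ for $a\ge4$. Hence $\Lambda_n>0$ for $n\ge2$. For $\epsilon>0$ we have $0<\Lambda_1\le C/\epsilon$, and $1/\Lambda_1=0$ at $\epsilon=0$.

The operators $\Lambda^{-1/2}J\Lambda^{-1/2}$ are compact, self-adjoint and norm continuous in $\epsilon$. Their negative eigenvalues $-1/r_m(\epsilon)$ are simple and continuous, and $r_m\to\infty$ uniformly in $\epsilon$. Applying $\Lambda^{-1/2}$ to an eigenvector gives a solution $y$ of $y=-r\Lambda^{-1}Jy$.

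Here $y_2\ne0$ for all $\epsilon$, and for this proof we normalize by $y_2=-1$. Then $y$ is continuous in $\ell^2$. So is the real function

$$P(\epsilon)=2e^{-a}r\sum_{n\text{ odd}}(-1)^{(n-1)/2}\,\frac{y_{n-1}+y_{n+1}}{1+e_n},\qquad r=r_m(\epsilon).$$

For $\epsilon>0$, pairing (6) with $u_b$ shows that $P=ry_1\,iF_\lambda$, with $y_1=r/\Lambda_1>0$. By (17), $P(\epsilon_0)>0$ for large $m$.

At $\epsilon=0$ we have $y_1=0$, and $(y_{n+1})$ solves (4) for the even level $\lambda_0$. Then $P(0)=ry_2F_{\lambda_0}$. This is negative by part (a), whose hypothesis is again $e_3\le-1$. Hence $F_\lambda=0$ for some $\epsilon\in(0,\epsilon_0)$.

If $a$ is close to $1$, then $\omega$ is close to $\pi^2$ and $\mathcal S=\{\lambda_0,\lambda\}$. Suppose the amplitude just found were also in $R_{\lambda_0}$, with solution $y'$ and coefficients $\Lambda'_n$. Both $\Lambda_n'$ and $\Lambda_{n+1}$ have parity $(-1)^n$, and their energies differ by $\epsilon$. So $|\Lambda_n'-\Lambda_{n+1}|\le C\epsilon n^{-1/2}$.

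Summation by parts and the Lemma, applied to $y'$ and to $(y_{n+1})$, give

$$r|y_1y_1'|=\Big|\sum_{n\ge1}(\Lambda_n'-\Lambda_{n+1})\,y_n'y_{n+1}\Big|\le C\epsilon r|y_1'|\big(|y_1|+|y_2|\big)\le C\Big(\epsilon+\frac1r\Big)r|y_1y_1'| .$$

The last step uses $|y_2|=\Lambda_1|y_1|/r$. This is impossible if we first take $\epsilon_0$ small and then $m$ large. So there is no other mode, and Theorem 2(c) gives $|\theta|^2=O(t^{-3})$. ∎

## 7. Resonances

For $U_1$ the exceptional set has a simple global form. It gives a precise version of the multiphoton stabilization anticipated in [1].

**Theorem 4.** *For $U_1$ and $a>1/2$, a bound state exists exactly on the disjoint analytic sheets $\omega=\omega_j(a,r)$, $j\ge1$, which are defined for all $r>0$. They satisfy*

$$\omega_1>\omega_2>\dots\to0,\qquad \omega_j(a,0+)=\frac{1-\kappa^2}{j},\qquad\omega_j(a,\infty)=\infty .$$

*For each $a$ and $j$, $\theta\not\to0$ on the sheet for all but finitely many $r$. There is no exception where $\omega_j\ge1-\kappa^2$.*

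*Proof.* The eigenvalues $\mu_1<\mu_2<\dots$ of $\Lambda+rJ$ are simple, also at $r=0$, where $\mu_j=\Lambda_j$. The operator has the fixed domain $\{y:\sum n|y_n|^2<\infty\}$. So the eigenvalues and eigenvectors are analytic in $(a,\omega,r)$ [11].

Green's formula gives $\partial_\omega\Lambda_n=n\|\chi_n\|^2>0$, whence $\partial_\omega\mu_j>0$. Also $|\mu_j-\Lambda_j|\le2r$, and $\Lambda_j$ runs from $-\infty$ to $\infty$ as $\omega$ runs from $0$ to $\infty$. So $\mu_j$ has exactly one zero $\omega_j$, which is analytic in $a$ and $r$ down to $r=0$. At $r=0$ it is determined by $e_j=-1$. At fixed $\omega$ and $r$ we have $\mu_j\to\infty$, so $\omega_j\to0$ as $j\to\infty$. By (9), $\omega_j\to\infty$ as $r\to\infty$.

With $y$ the unit eigenvector on the sheet, consider

$$ry_1F_\lambda=ry_1\langle u_b,g\rangle+\sum_{n\ge1}(-i)^ny_n\langle u_b,\chi_n\rangle .$$

This function is analytic for $r\ge0$. At $r=0$ it has modulus $e^a$, because $\chi_j=e^au_b$. By Theorem 3(a) it is nonzero wherever $\omega_j\ge1-\kappa^2$, and in particular for large $r$. So it has finitely many zeros. ∎

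At the endpoint $a=1/2$ the modes are threshold resonances and do not trap the particle. For $\omega\ge1$ and $r\in R_0$, Theorems 2(c) and 3(a) give $0<\limsup t|\theta|^2<\infty$.

## 8. Trapping of a free particle

Let $V=0$. For $U_1$ there is no cell level, so no amplitude or frequency traps the particle.

For $U_2$ the levels are $(\pi j/2a)^2\le\omega$, $j\ge1$, with $\sigma=(-1)^{j+1}$. Section 4 applies with $\Lambda^\pm=2q/(1\pm e^{-2qa})$, and there is no cut-off case. Each level below $\omega$ therefore gives an infinite sequence of trapping amplitudes $r_m\sim2\sqrt{\omega m}$, and there are no others.

Thus trapping is possible if and only if $\omega>(\pi/2a)^2$. The construction in [1] requires $\omega>(\pi/a)^2$.

## 9. Concluding remarks

Stabilization by finitely many driven delta functions always has the same origin: the highest harmonic is a standing wave with nodes at the driven points. For $U_1$ and $\omega\ge1$ the resulting picture needs no further condition. The particle survives exactly when $a>1/2$ and $r\in R_\lambda$. The survival probability decays like $t^{-1}$ exactly when $a=1/2$ and $r\in R_0$. In every other case it is $O(t^{-3})$.

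For $U_2$, Theorem 3(c) shows that the overlap condition in Theorem 2(c) cannot be dropped. For $U_1$ below the frequency $1-\kappa^2$, we have not decided whether the finitely many exceptions allowed by Theorem 4 actually occur.
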